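\documentclass[12pt,reqno]{amsart}

\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=red,citecolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\OO}{\mathcal O}
\newcommand{\Aa}{\mathcal A}
\newcommand{\CC}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\LL}{\mathbb L}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\ad}{\operatorname{ad}}

\title[Deformations of $K$-inequalities]{Non-extension of $K$-negative contractions\\ and\\ Kuranishi spaces of $K$-equivalent manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

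\begin{document}

\begin{abstract}
Let $f:X\dashrightarrow Y$ be a birational map of smooth projective varieties with $K_X\geq K_Y$. We prove that $f$ extends over every first order deformation of $X$, but that in every dimension $n\geq3$ there are such maps which do not extend to nearby fibers. For $K$-equivalences we obtain a special case of a conjecture of C.-L. Wang on Kuranishi spaces.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}\label{sec:intro}

This paper decides whether birational maps which decrease the canonical divisor survive under deformation. Let $f:X\dashrightarrow Y$ be a birational map of smooth complex projective varieties, and let $X\xleftarrow{\mu}W\xrightarrow{\nu}Y$ be a common resolution. We call $f$ a \emph{$K$-inequality} if
\[
\mu^*K_X-\nu^*K_Y:=K_{W/Y}-K_{W/X}
\]
is effective, and a \emph{$K$-equivalence} if this divisor is zero. A $K$-inequality is a \emph{birational contraction}, meaning that $f^{-1}$ contracts no divisor. Since $Y$ is smooth, $K$-inequalities are exactly the $K_X$-negative contractions of the minimal model program (MMP) with smooth target.

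\begin{problem}\label{prob:main}
Does every $K$-inequality $X\dashrightarrow Y$ extend, over any small deformation $\{X_t\}$ of $X$, to birational contractions $X_t\dashrightarrow Y_t$ onto a deformation of $Y$?
\end{problem}

The answer is yes when $f$ is a morphism \cite{Hor76}, \cite[Proposition 11.4]{KM92}, which covers surfaces. Koll\'ar--Mori extended threefold flips and flops in families \cite{KM92}. Koll\'ar then extended every sequence of MMP steps, in any dimension, over a reduced base \cite[Theorem 2]{Kol21}, and deduced the invariance of plurigenera for projective varieties of general type. He expects the same invariance for proper algebraic spaces. There the MMP is not available, but the map to the canonical model still decreases the canonical divisor.

We have not seen Problem~\ref{prob:main} stated in this generality. For $K$-equivalences it is a form of the following conjecture.

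\begin{conjecture}[{Wang \cite[\S4]{Wan02}}]\label{conj:Wang}
$K$-equivalent manifolds have canonically isomorphic local moduli spaces.
\end{conjecture}

This is known for threefolds \cite{KM92} and for hyperk\"ahler manifolds \cite{Huy99}. The categorical counterpart of Problem~\ref{prob:main} is the inequality part of Kawamata's DK conjecture \cite{Kaw02,Kaw17}, which N.~Zhang and S.~Zhang recently disproved in every dimension at least three \cite{ZZ26}. Theirs is the closest earlier work that we know of. It concerns derived categories, and we do not use it.

Our main result answers Problem~\ref{prob:main} in the negative, in every dimension not covered by the case of morphisms.

\begin{theorem}\label{thm:main}
For every $n\geq3$ there exist a $K$-inequality $f:X\dashrightarrow Y$ between smooth projective $n$-folds and a smooth family $\{X_t\}_{t\in\Delta}$ of projective manifolds over a disk, with $X_0=X$, having the following property. For $t\neq0$, there is no birational contraction from $X_t$ onto any sufficiently small deformation of $Y$.
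\end{theorem}

The proof has three ingredients:
\begin{itemize}
\item A split rank two bundle on a surface blown up twice, twisted along the exceptional curves by as much as their discrepancies allow.
\item A bound for the local contribution of these curves to the Euler characteristic of the adjoint bundle. That such local contributions vary in families is classical; see \cite{FM88,Gas00}.
\item Kodaira's stability theorem for fiber spaces \cite{Kod63}.
\end{itemize}

Here is the outline for $n=3$. We take $Y=B\times\PP^1$ for a suitable surface $B$, and $X=\PP(V_0)$ for a bundle $V_0$ on the blown-up surface. The exceptional curves lower $\chi(\End_0V_0)$ by $10$, where $\End_0$ denotes trace-free endomorphisms. For a general deformation $V_t$ they account for at most $2$. The difference must be carried by the induced $\PP^1$-bundle over $B$, which therefore cannot be a small deformation of the trivial one.

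The failure is invisible to first order. Let $U\subset Y$ be the largest open set on which $f^{-1}$ is an open immersion. Its complement has codimension at least two, and we also view $U$ as an open subset of $X$. Given a deformation $X_A$ over an Artin ring $A$, we say that $f$ \emph{extends over $X_A$} if there is a deformation $Y_A$ of $Y$ such that $X_A|_U$ and $Y_A|_U$ are isomorphic deformations of $U$.

\begin{theorem}\label{thm:order}
Every $K$-inequality extends over every deformation with base $\CC[t]/(t^2)$. There is a $K$-inequality $X\dashrightarrow\PP^2\times\PP^1$ which does not extend over a deformation with base $\CC[t]/(t^3)$.
\end{theorem}

For $K$-equivalences we can say more.

\begin{theorem}\label{thm:equiv}
Let $f:X\dashrightarrow Y$ be a $K$-equivalence of smooth projective varieties. Then $f$ induces a canonical isomorphism $H^1(X,T_X)\simeq H^1(Y,T_Y)$, and
\[
h^q(X,\Omega_X^p\otimes K_X^j)=h^q(Y,\Omega_Y^p\otimes K_Y^j)
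\qquad\text{for all }p,q\geq0,\ j\in\mathbb Z.
\]
In particular, if $H^2(X,T_X)=0$, the Kuranishi spaces of $X$ and $Y$ are isomorphic.
\end{theorem}

This falls short of Conjecture~\ref{conj:Wang}. We need $H^2(X,T_X)=0$, and even then our isomorphism is canonical only on tangent spaces. Nor do we settle Koll\'ar's expectation for algebraic spaces. Theorem~\ref{thm:main} shows that neither statement follows from a general extension theorem for $K$-inequalities.

Section~\ref{sec:first} treats first order deformations. Section~\ref{sec:example} constructs the contraction, and Section~\ref{sec:bundle} studies the general deformation of the bundle $V_0$. Theorem~\ref{thm:main} is proved in Section~\ref{sec:proof}. Section~\ref{sec:second} computes the second order obstruction, and Section~\ref{sec:equiv} proves Theorem~\ref{thm:equiv}.

\section{First order deformations}\label{sec:first}

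Let $f:X\dashrightarrow Y$ be a $K$-inequality in dimension $n$. A prime divisor on $Y$ has discrepancy at most $0$ over $X$. Since $X$ is smooth, it is a divisor on $X$. Thus $f$ is a birational contraction and $\operatorname{codim}(Y\setminus U)\geq2$.

The next proof is a twisted version of the standard comparison of Dolbeault groups by push-forward of currents \cite{Wel74}.

\begin{proposition}\label{prop:first}
There is a unique linear map $f_*:H^1(X,T_X)\to H^1(Y,T_Y)$ such that $(f_*\xi)|_U=\xi|_U$ for all $\xi$.
\end{proposition}

\begin{proof}
The sheaf $T_Y$ is locally free and $Y\setminus U$ has codimension at least two. Hence $H^1_{Y\setminus U}(Y,T_Y)=0$, and the restriction $H^1(Y,T_Y)\to H^1(U,T_U)$ is injective. This gives uniqueness and linearity.

For existence, choose $W$ so that $\mu$ and $\nu$ are isomorphisms over $U$. The tautological identification of $\mu^*K_X^{-1}$ with $\nu^*K_Y^{-1}$ over $U$ extends, by the $K$-inequality, to a holomorphic map
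\[
\sigma:\mu^*K_X^{-1}\longrightarrow\nu^*K_Y^{-1}.
\]
Using $T_X=\Omega_X^{n-1}\otimes K_X^{-1}$, represent $\xi$ by a smooth $\bar\partial$-closed $(n-1,1)$-form $\varphi$ with values in $K_X^{-1}$. Then $\sigma(\mu^*\varphi)$ is a smooth $\bar\partial$-closed $(n-1,1)$-form on $W$ with values in $\nu^*K_Y^{-1}$. Its push-forward by $\nu$ is a $\bar\partial$-closed current on $Y$ with values in $K_Y^{-1}$, and it equals $\varphi$ on $U$. Dolbeault cohomology can be computed with currents, so this defines the required class in $H^1(Y,\Omega_Y^{n-1}\otimes K_Y^{-1})=H^1(Y,T_Y)$.
\end{proof}

First order deformations of a manifold are classified by $H^1$ of its tangent sheaf, compatibly with restriction to open sets. Proposition~\ref{prop:first} therefore proves the first assertion of Theorem~\ref{thm:order}.

\section{A \texorpdfstring{$K$}{K}-negative contraction of \texorpdfstring{$\PP^1$}{P1}-bundles}\label{sec:example}

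Let $B$ be a smooth projective surface and let $o\in B$. Blow up $o$, and then blow up a point of the exceptional curve. We obtain $\pi:S\to B$ with two exceptional curves $C_1,C_2$, where
\[
C_1^2=-2,\qquad C_2^2=-1,\qquad C_1\cdot C_2=1.
\]
Set
\[
R:=K_{S/B}=C_1+2C_2,\qquad L:=2C_2-C_1,\qquad V_0:=\OO_S(L)\oplus\OO_S.
\]
We record the relations
\begin{gather}
R-L=2C_1,\qquad R+L=4C_2,\label{eq:effective}\\
R\cdot C_1=0,\quad R\cdot C_2=-1,\quad L\cdot C_1=4,\quad L\cdot C_2=-3,\quad L^2=-10.\label{eq:numbers}
\end{gather}
Let $\PP(V_0)$ be the bundle of lines in $V_0$. The tautological trivialization of $V_0$ outside $C_1\cup C_2$ gives a birational map
\[
f_0:\PP(V_0)\dashrightarrow B\times\PP^1,
\]
which is an isomorphism over $B\setminus\{o\}$.

\begin{lemma}\label{lem:inequality}
The map $f_0$ is a $K$-inequality.
\end{lemma}

\begin{proof}
Work over a small open subset of $S$. Let $\ell$ and $r$ be local equations of $L$ and $R$, and let $\tau$ be the pullback of a local generator of $K_B^{-1}$. Then $r\tau$ generates $K_S^{-1}$.

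Let $x$ be the affine coordinate on $\PP^1$ given by the ratio of the first component to the second. Since $\OO_S(L)=\ell^{-1}\OO_S$, an affine fiber coordinate on $\PP(V_0)$ is $y=\ell x$. The relative tangent bundle is generated by
\[
\partial_y=\ell^{-1}\partial_x,\qquad y\partial_y=x\partial_x,\qquad y^2\partial_y=\ell x^2\partial_x.
\]
Thus $K_{\PP(V_0)}^{-1}$ is generated by
\[
\frac r\ell\,\tau\wedge\partial_x,\qquad r\,\tau\wedge x\partial_x,\qquad r\ell\,\tau\wedge x^2\partial_x.
\]
By \eqref{eq:effective}, the functions $r/\ell$, $r$ and $r\ell$ are regular. So these three generators are regular sections of the pullback of $K_{B\times\PP^1}^{-1}$ to $S\times\PP^1$. On a common resolution of $\PP(V_0)$ and $S\times\PP^1$ we obtain
\[
\mu^*K_{\PP(V_0)}^{-1}\subset\nu^*K_{B\times\PP^1}^{-1},
\]
which is the $K$-inequality.
\end{proof}

\section{The general deformation of the bundle}\label{sec:bundle}

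In this section we assume $H^0(B,K_B)=0$. A rank two bundle on $\PP^1$ is \emph{balanced} if the degrees of its two summands differ by at most one.

\begin{lemma}\label{lem:balanced}
There is a family $\{V_t\}_{t\in\Delta}$ of bundles on $S$ deforming $V_0$ such that $V_t|_{C_1}$ and $V_t|_{C_2}$ are balanced for $t\neq0$.
\end{lemma}

\begin{proof}
Let $D$ be any divisor supported on $C_1\cup C_2$. A section of $K_S-D$ gives a holomorphic two-form on $B\setminus\{o\}$, hence on $B$, so it vanishes. By Serre duality, $H^2(S,\OO_S(D))=0$.

The bundle $\End V_0$ is a sum of line bundles of this form. Therefore
\[
H^2(S,\End V_0)=0,\qquad H^2\bigl(S,(\End V_0)(-C_i)\bigr)=0.
\]
The first equality shows that the Kuranishi space of $V_0$ is smooth. The second shows that $H^1(S,\End V_0)\to H^1(C_i,\End V_0|_{C_i})$ is surjective. So the restriction map to the smooth Kuranishi space of $V_0|_{C_i}$ is a submersion.

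In the latter space the unbalanced bundles form a proper analytic subset. The same is then true of the two inverse images. Choose a disk through the origin which is contained in neither of them, and shrink it.
\end{proof}

Fix $t\neq0$ and put $\Aa=\End_0V_t$. The trace form makes $\Aa$ self-dual. By \eqref{eq:numbers}, the degree of $V_t$ is even on $C_1$ and odd on $C_2$. Hence
\begin{equation}\label{eq:splitting}
\Aa|_{C_1}\simeq\OO^{\oplus3},\qquad \Aa|_{C_2}\simeq\OO(1)\oplus\OO\oplus\OO(-1).
\end{equation}
Let $\mathcal H=(\pi_*\Aa)^{**}$ be the reflexive hull, a vector bundle on $B$.

\begin{proposition}\label{prop:chi}
We have $\chi(B,\mathcal H)\leq3\chi(\OO_B)-8$.
\end{proposition}

\begin{proof}
\noindent\textbf{Step 1: a vanishing on exceptional cycles.}
We claim that for every effective divisor $D\neq0$ supported on $C_1\cup C_2$,
\begin{equation}\label{eq:vanishing}
H^0\bigl(D,\Aa(R+D)|_D\bigr)=0.
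\end{equation}
Since $D^2<0$, some component $C_i$ of $D$ satisfies $D\cdot C_i<0$. By \eqref{eq:numbers}, the degree $(R+D)\cdot C_i$ is at most $-1$ if $i=1$, and at most $-2$ if $i=2$. In both cases \eqref{eq:splitting} gives $H^0(C_i,\Aa(R+D)|_{C_i})=0$. The claim follows by induction from the exact sequence
\[
0\to\Aa(R+D-C_i)|_{D-C_i}\to\Aa(R+D)|_D\to\Aa(R+D)|_{C_i}\to0.
\]

\medskip
\noindent\textbf{Step 2: the direct images.}
The pullback of $K_B$ is trivial on $D$, so the dualizing sheaf of $D$ is $\OO_D(R+D)$. Serre duality and \eqref{eq:vanishing} give $H^1(D,\Aa|_D)=0$ for every $D$. By the theorem on formal functions,
\begin{equation}\label{eq:R1}
R^1\pi_*\Aa=0.
\end{equation}
Equation \eqref{eq:vanishing} also gives $\pi_*\Aa(R+D)=\pi_*\Aa(R)$ for every $D$. The union of these sheaves consists of all sections with arbitrary poles along $C_1\cup C_2$, and this is the reflexive hull. Thus $\mathcal H=\pi_*\Aa(R)$.

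\medskip
\noindent\textbf{Step 3: the colength.}
Use the chain of divisors $0<C_2<C_1+C_2<R$. The length of $\mathcal H/\pi_*\Aa$ is at most
\[
h^0\bigl(\Aa(C_2)|_{C_2}\bigr)+h^0\bigl(\Aa(C_1+C_2)|_{C_1}\bigr)+h^0\bigl(\Aa(R)|_{C_2}\bigr).
\]
Each of the three twists has degree $-1$ on the curve in question. By \eqref{eq:splitting}, the sum is $1+0+1=2$.

\medskip
\noindent\textbf{Step 4: Riemann--Roch.}
The bundle $\Aa$ is a deformation of $\OO_S(L)\oplus\OO_S\oplus\OO_S(-L)$. Hence
\[
\chi(S,\Aa)=3\chi(\OO_S)+L^2=3\chi(\OO_B)-10.
\]
By \eqref{eq:R1} this equals $\chi(B,\pi_*\Aa)$. Adding the colength from Step~3 proves the proposition.
\end{proof}

\section{Proof of non-extension}\label{sec:proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Choose $B$ with $K_B$ ample and $H^0(B,K_B)=0$, for instance Mumford's fake projective plane \cite{Mum79}. Let $F$ be a product of $n-3$ curves of genus two, or a point if $n=3$. Then $Z:=B\times F$ has ample canonical bundle, and $\chi(\OO_F)=\pm1$. Put
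\[
X_t=\PP(V_t)\times F,\qquad Y=Z\times\PP^1,\qquad f=f_0\times\operatorname{id}_F,
\]
with $V_t$ as in Lemma~\ref{lem:balanced}. By Lemma~\ref{lem:inequality}, $f$ is a $K$-inequality.

\medskip
\noindent\textbf{Step 1: deformations of $Y$.}
Kodaira's stability theorem \cite{Kod63} says that a holomorphic fiber space structure whose fibers have $H^1(\OO)=0$ extends to all small deformations of the total space; see also \cite[Proposition 11.4]{KM92}. Hence the small deformations of $Y$ form a family of $\PP^1$-bundles
\[
\rho_s:Y_s\longrightarrow Z_s,
\]
where $Z_s$ is a small deformation of $Z$. We may assume that $K_{Z_s}$ is ample. Let $\Aa_s=\rho_{s*}T_{Y_s/Z_s}$, a vector bundle of rank three. Its Euler characteristic is constant in $s$, so
\begin{equation}\label{eq:chiY}
\chi(Z_s,\Aa_s)=3\chi(\OO_B)\chi(\OO_F).
\end{equation}

\medskip
\noindent\textbf{Step 2: a contraction is an isomorphism in codimension one over $Z$.}
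Suppose that $\phi:X_t\dashrightarrow Y_s$ is a birational contraction, with $t\neq0$. Neither $Z$ nor $Z_s$ is uniruled, so $X_t\to Z$ and $Y_s\to Z_s$ are maximal rationally connected fibrations. Thus $\phi$ descends to a birational map $Z\dashrightarrow Z_s$. This map is an isomorphism, because both canonical bundles are ample. We identify $Z_s$ with $Z$.

Let $\Gamma\subset Z$ be a prime divisor, and let $\OO_\Gamma$ be the local ring at its generic point, with uniformizer $\varpi$. This point lies in $(B\setminus\{o\})\times F$, so $X_t$ restricts to $\PP^1$ over $\Spec\OO_\Gamma$. The same is true for $Y_s$, since its generic fiber has a rational point, which extends to a section over $\Spec\OO_\Gamma$.

By the theory of elementary divisors, $\phi$ is given in suitable fiber coordinates by $x\mapsto\varpi^kx$. If $k\neq0$, then $\phi^{-1}$ contracts the divisor $\rho_s^{-1}(\Gamma)$, contrary to our assumption. Hence $k=0$ for every $\Gamma$. It follows that $\phi$ is an isomorphism of $\PP^1$-bundles over an open set $Z^\circ\subset(B\setminus\{o\})\times F$ whose complement in $Z$ has codimension at least two.

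\medskip
\noindent\textbf{Step 3: compare Euler characteristics.}
The direct image of the relative tangent bundle of $\PP(V_t)$ is $\End_0V_t$. By Step~2, the vector bundles $\Aa_s$ and $\operatorname{pr}_B^*\mathcal H$ are isomorphic on $Z^\circ$, and therefore on $Z$. The K\"unneth formula and \eqref{eq:chiY} give
\[
\chi(B,\mathcal H)\,\chi(\OO_F)=3\chi(\OO_B)\chi(\OO_F).
\]
Since $\chi(\OO_F)\neq0$, this contradicts Proposition~\ref{prop:chi}.
\end{proof}

\begin{remark}
By \cite[Theorem 2]{Kol21}, the map $f$ is not a composition of steps of a $K_X$-MMP.
\end{remark}

\section{The obstruction of order two}\label{sec:second}

\begin{proof}[Proof of Theorem~\ref{thm:order}]
The first assertion was proved in Section~\ref{sec:first}. For the second, apply Section~\ref{sec:example} to $B=\PP^2$. Let $(z,w)$ be affine coordinates centered at $o$, and take the second center on the strict transform of $\{z=0\}$. Then $S$ is toric, with rays
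\[
(-1,-1),\quad(1,0),\quad(2,1),\quad(1,1),\quad(0,1)
\]
in cyclic order. The ray $(a,b)$ is the valuation taking the values $a$ on $z$ and $b$ on $w$. The curves $C_1$ and $C_2$ correspond to $(1,1)$ and $(2,1)$.

\medskip
\noindent\textbf{Step 1: an explicit deformation.}
Cover $S$ by three toric open sets:
\begin{itemize}
\item $S_1$, given by the two maximal cones containing $(1,0)$;
\item $S_2$, given by the cone spanned by $(2,1)$ and $(1,1)$;
\item $S_3$, given by the two maximal cones containing $(0,1)$.
\end{itemize}
Set
\[
e=\begin{pmatrix}0&1\\0&0\end{pmatrix},\qquad
e'=\begin{pmatrix}0&0\\1&0\end{pmatrix},\qquad
h=[e,e'],\qquad
g_1=1+\frac tz\,e,\qquad g_3=1+\frac tw\,e'.
\]
The upper right entry of an endomorphism of $V_0$ is a section of $\OO_S(L)$, and the lower left entry is a section of $\OO_S(-L)$.

On $S_1\cap S_2$ the only boundary divisor is $C_2$. There $1/z$ has a pole of order two, so it is a section of $\OO_S(L)$, and $g_1$ is an automorphism of $V_0$. On $S_2\cap S_3$ the only boundary divisor is $C_1$. There $1/w$ has a simple pole, so $g_3$ is an automorphism of $V_0$. On $S_1\cap S_3$ both $1/z$ and $1/w$ are regular. Consequently the lattices
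\[
g_1V_0\ \text{ on }S_1,\qquad V_0\ \text{ on }S_2,\qquad g_3V_0\ \text{ on }S_3
\]
glue to a family of bundles deforming $V_0$. Let $V_A$ be its restriction to $A=\CC[t]/(t^3)$, and put $X_A=\PP(V_A)$.

\medskip
\noindent\textbf{Step 2: a section which would have to lift.}
Suppose that $f_0$ extends over $X_A$. The variety $\PP^2\times\PP^1$ is rigid, so $X_A$ is a trivial deformation over $(\PP^2\setminus\{o\})\times\PP^1$. In particular, all anticanonical sections on this open set lift to $X_A$.

The anticanonical sections of $\PP(V_A)$ over $\PP^2\setminus\{o\}$ are the sections of $\End_0V_A\otimes K_{\PP^2}^{-1}$. Lifting $e\otimes(\partial_z\wedge\partial_w)$, we obtain an $\mathfrak{sl}_2$-valued holomorphic function
\[
M=e+tM_1+t^2M_2\qquad\text{on }(\CC^*)^2
\]
such that, modulo $t^3$,
\begin{enumerate}
\item[(a)] $g_1^{-1}Mg_1=\exp(-\frac tz\ad e)M$ is holomorphic on $\{w\neq0\}$;
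\item[(b)] $g_3^{-1}Mg_3=\exp(-\frac tw\ad e')M$ is holomorphic on $\{z\neq0\}$.
\end{enumerate}

\medskip
\noindent\textbf{Step 3: the coefficient of $1/(zw)$.}
At order one, $M_1$ is holomorphic on $\{w\neq0\}$, and $M_1+h/w$ is holomorphic on $\{z\neq0\}$. By Hartogs' theorem,
\[
M_1=P-\frac hw\qquad\text{with $P$ entire.}
\]
At order two we use $[e,h]=-2e$. Condition (a) says that
\[
M_2-\frac{[e,P]}z-\frac{2e}{zw}
\]
is holomorphic on $\{w\neq0\}$. So the Laurent coefficient of $z^{-1}w^{-1}$ in $M_2$ is $2e$. Condition (b) says that
\[
M_2-\frac{[e',M_1]}w+\frac{[e',[e',e]]}{2w^2}
\]
is holomorphic on $\{z\neq0\}$. The last two terms contain no negative power of $z$, so the same coefficient is zero. This is a contradiction.
\end{proof}

\section{\texorpdfstring{$K$}{K}-equivalent manifolds}\label{sec:equiv}

We adapt Kontsevich's proof that $K$-equivalent manifolds have the same Hodge numbers. The change is that we integrate relative to $X$ and allow coefficients in a line bundle. For a compact complex manifold $V$ with a line bundle $N$, write
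\[
e(V,N)=\sum_{p,q}h^q(V,\Omega_V^p\otimes N)\,u^pv^q.
\]
Pullbacks of $N$ are again denoted by $N$. We use the following three results.

\begin{theorem}[{Rao--Yang--Yang \cite{RYY20}}]\label{thm:blowup}
Let $\widetilde V$ be the blow-up of $V$ along a submanifold $T$ of codimension $c$, and let $P\to V$ be the projectivization of a vector bundle of rank $r$. Then
\[
e(\widetilde V,N)=e(V,N)+\sum_{i=1}^{c-1}(uv)^ie(T,N),\qquad
e(P,N)=\sum_{i=0}^{r-1}(uv)^ie(V,N).
\]
\end{theorem}

\begin{theorem}[{Bittner \cite[\S5]{Bit04}}]\label{thm:Bittner}
The Grothendieck group $K_0(\mathrm{Var}/X)$ of varieties over $X$ is generated by smooth varieties proper over $X$. The relations are $[\emptyset]=0$ and $[\widetilde V]-[E]=[V]-[T]$, where $\widetilde V\to V$ is a blow-up with smooth center $T$ and exceptional divisor $E$.
\end{theorem}

Let $\LL$ denote the class of the affine line, and let $\widehat{\mathcal M}_X$ be the completion of $K_0(\mathrm{Var}/X)[\LL^{-1}]$ with respect to dimension.

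\begin{theorem}[Change of variables \cite{DL99,Loo02}, in the relative form of \cite{dFLNU07}]\label{thm:change}
Let $\mu:W\to X$ be a proper birational morphism of smooth varieties such that $K_{W/X}=\sum a_iE_i$ has simple normal crossing support. Put $E_I=\bigcap_{i\in I}E_i$ and $E_I^\circ=E_I\setminus\bigcup_{i\notin I}E_i$. Then, in $\widehat{\mathcal M}_X$,
\[
[X]=\sum_I[E_I^\circ]\prod_{i\in I}\frac{\LL-1}{\LL^{a_i+1}-1}.
\]
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:equiv}]
The varieties $X$ and $Y$ share an open set whose complement has codimension at least two in each. Both $H^1(X,T_X)$ and $H^1(Y,T_Y)$ inject into $H^1$ of the tangent sheaf of this open set. Proposition~\ref{prop:first}, applied to $f$ and to $f^{-1}$, shows that their images coincide. This is the canonical isomorphism.

Next fix a line bundle $N$ on $X$. By Theorem~\ref{thm:blowup}, the rule $[V]\mapsto e(V,N)$ respects the relations in Theorem~\ref{thm:Bittner}. It therefore defines an additive map
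\[
K_0(\mathrm{Var}/X)\longrightarrow\mathbb Z[u,v].
\]
The formula for $V\times\PP^1$ shows that multiplication by $\LL$ corresponds to multiplication by $uv$.

The class of a variety of dimension at most $d$ is an integral combination of classes of smooth varieties proper over $X$, each of dimension at most $d$. Its image thus has total degree at most $2d$. So the map extends continuously to $\widehat{\mathcal M}_X$, with values in the completion of $\mathbb Z[u,v,(uv)^{-1}]$ with respect to decreasing total degree.

Choose the common resolution $W$ so that $K_{W/X}=K_{W/Y}=\sum a_iE_i$ has simple normal crossing support. Theorem~\ref{thm:change} and inclusion--exclusion give
\begin{equation}\label{eq:stringy}
e(X,N)=\sum_I\ \sum_{J\supset I}(-1)^{|J\setminus I|}\,e(E_J,\mu^*N)\prod_{i\in I}\frac{uv-1}{(uv)^{a_i+1}-1}.
\end{equation}
The same formula holds for $Y$, with the same $E_i$ and $a_i$. Since $\mu^*K_X^j\simeq\nu^*K_Y^j$, we conclude that $e(X,K_X^j)=e(Y,K_Y^j)$.

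Finally take $p=n-1$ and $j=-1$, where $n=\dim X$. Then $h^q(X,T_X)=h^q(Y,T_Y)$ for every $q$. If these numbers vanish for $q=2$, both Kuranishi spaces are smooth germs of dimension $h^1(X,T_X)$.
\end{proof}

\end{document}
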